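# The κ-deformation with cosmological constant in any dimension: rigidity, quantization and curved momentum space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the real Lie bialgebra structures on the (anti-)de Sitter algebras in $(n+1)$ dimensions, $n\ge3$, that tend to timelike κ-Poincaré as $\Lambda\to0$. For de Sitter there are none. For anti-de Sitter there is one, up to automorphisms and abelian twists. Neither statement assumes that the energy is primitive. We write the full quantum algebra of this deformation in a kinematical basis whose $\Lambda=0$ case is the bicrossproduct basis, and quantize its spacetime in local coordinates to all orders. The momentum space is half of an $SO(n+1,n+1)$ quadric, and its dispersion relation is given in closed form for every $n$.

## 1 Introduction

The κ-Poincaré algebra [1, 2] builds a Planck scale into relativistic kinematics. It comes with a non-commutative spacetime and a curved momentum space [3]. Applications at cosmological distances require versions of these objects with a cosmological constant $\Lambda$. Gutierrez-Sagredo, Ballesteros, Gubitosi and Herranz [4] describe them in (1+1) and (2+1) dimensions, for both signs of $\Lambda$.

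Three papers treat (3+1) dimensions. The Poisson–Hopf algebra was computed in [5], where its quantization in the kinematical basis was left open. Momentum spaces were constructed in [6]. In [7] the $r$-matrix was shown by computer algebra to be unique up to a twist, *assuming* that $P_0$ is primitive. The spacetime was quantized there in ambient coordinates, and to first order in $\sqrt{-\Lambda}$ in local ones. For $\Lambda>0$ this $r$-matrix is complex, which raises the question of whether a different, real one exists.

The first part of this paper answers that question in every dimension $n+1\ge4$. No real de Sitter deformation has κ-Poincaré as its flat limit, and the anti-de Sitter one is unique up to twists (Theorem 1). We then solve the quantization problem of [5] for every $n\ge3$ (Theorem 2) and give the exact spacetime algebra in local coordinates (Theorem 3). The second part determines the momentum space, all its invariant metrics, and the dispersion relation (Theorems 4 and 5).

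Several ingredients are known. Real forms of the Belavin–Drinfeld structures [8] were classified in [9]; our contribution is to decide which of them can approach κ-Poincaré. This is a real restriction, since $\mathfrak{so}(4,2)$ already has several inequivalent ones [10]. Earlier negative evidence includes the fact that the usual contraction of $U_q(\mathfrak{so}(4,1))$ is spacelike [11], and the isotropy constraints of [12]. As an abstract Hopf algebra, our quantization is the Drinfeld–Jimbo one in the form of [13]. The block decomposition of $\mathfrak{so}(n+2)$ over $\mathfrak{so}(n)$ is the idea behind Majid's double bosonization [14]. The contraction of the dual function algebra in any dimension is due to Zaugg [15].

Section 2 collects the results we quote. Sections 3 and 4 contain the two parts just described, and an Appendix holds a matrix computation.

Throughout, $n\ge3$ and $z=1/\kappa$. The parameter $z$ is formal when we discuss the quantum enveloping algebra, and positive otherwise. For $\Lambda<0$ we put
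$$\eta=\sqrt{-\Lambda},\qquad h=z\eta,\qquad q=e^h,\qquad \nu=\tfrac n2-1 .$$
The indices $j,k,l=1,\dots,n$ are Cartesian. The indices $A,B,\ldots=0,\dots,n+1$ and $a,b,\ldots=1,\dots,n$ refer to a null basis, and $A'=n+1-A$. Finally, $X\wedge Y=X\otimes Y-Y\otimes X$.

## 2 Fundamental concepts

### 2.1 Lorentzian kinematical groups in (n+1) dimensions

The algebra $\mathfrak g_\Lambda$ is spanned by $P_0$, $P_j$, $K_j$ and the generators $J_{jk}$ of $\mathfrak{so}(n)$. Writing $V$ for $P$ or $K$, its brackets are
$$\begin{gathered}[K_j,P_0]=P_j,\qquad [K_j,P_k]=\delta_{jk}P_0,\qquad [K_j,K_k]=-J_{jk},\qquad [J_{jk},P_0]=0,\\ [P_0,P_j]=-\Lambda K_j,\qquad [P_j,P_k]=\Lambda J_{jk},\qquad [J_{jk},V_l]=\delta_{jl}V_k-\delta_{kl}V_j .\end{gathered}\tag{1}$$

For $\Lambda\neq0$, let $W$ have an orthogonal basis $o,\varepsilon_0,\varepsilon_j$ with squared norms $1/\Lambda,-1,1$. Put $M(u,v)w=\langle u,w\rangle v-\langle v,w\rangle u$. Then $\mathfrak g_\Lambda=\mathfrak{so}(W)$, with
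$$J_{jk}=M(\varepsilon_j,\varepsilon_k),\qquad K_j=M(\varepsilon_j,\varepsilon_0),\qquad P_\mu=\Lambda M(o,\varepsilon_\mu).$$
Spacetime is the orbit of $o$. Lorentz generators annihilate $o$, while $P_\mu o=\varepsilon_\mu$.

A *null basis* of $W_{\mathbb C}$ is one with $\langle e_A,e_B\rangle=\delta_{AB'}$. We write $M_{AB}=M(e_A,e_B)$. The $M_{AA'}$ span a Cartan subalgebra $\mathfrak t$. The $M_{AB}$ with $A<B<A'$ are positive root vectors $E_\alpha$, and $E_{-\alpha}=M_{A'B'}$. We set $\rho_A=\frac n2-A$ for $A<A'$, and $\rho_{A'}=-\rho_A$ for all $A$.

For $\Lambda<0$ we use the *reference basis*
$$e_0=-\frac{\varepsilon_0+i\eta o}{\sqrt2},\qquad e_{0'}=\frac{\varepsilon_0-i\eta o}{\sqrt2},\qquad e_k=\bar e_{k'}=\frac{\varepsilon_{2k-1}-i\varepsilon_{2k}}{\sqrt2}\quad(1\le k\le \tfrac n2),$$
completed by $e_{(n+1)/2}=\varepsilon_n$ if $n$ is odd. It satisfies $\bar e_A=\sigma_Ae_{A'}$, where $\sigma_0=\sigma_{0'}=-1$ and $\sigma_a=1$. Let $P_a=\Lambda M(o,e_a)$, $K_a=M(e_a,\varepsilon_0)$ and $Z^\pm=P\pm i\eta K$. Then
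$$M_{0'a}=\frac{iZ_a^+}{\sqrt2\,\eta},\qquad M_{0a}=\frac{iZ_a^-}{\sqrt2\,\eta},\qquad M_{00'}=\frac{iP_0}{\eta}.\tag{2}$$

### 2.2 Quantum groups and Lie bialgebras

Write $\partial r(X)=[X\otimes1+1\otimes X,r]$. Each null basis defines a standard $r$-matrix
$$r_{\rm st}=\sum_{A<B<A'}M_{AB}\wedge M_{A'B'}=\frac12\sum_{A,B}\operatorname{sgn}(A'-B)\,M_{AB}\otimes M_{A'B'}.\tag{3}$$
Its Schouten bracket $\Omega=[[r_{\rm st},r_{\rm st}]]$ spans the invariant trivectors. It is a fixed real multiple of $[C_{12},C_{13}]$, where
$$C=\sum_{j<k}J_{jk}\otimes J_{jk}-\sum_jK_j\otimes K_j+\Lambda^{-1}\Big(\sum_jP_j\otimes P_j-P_0\otimes P_0\Big).$$
By (1), $\Lambda\Omega$ has a finite non-zero limit as $\Lambda\to0$, which is the same from both sides.

**The Belavin–Drinfeld theorem** [8] has the following consequence. If $r$ is skew and $[[r,r]]=\mu^2\Omega$ with $\mu\ne0$, then in some null basis
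$$r=\mu\,r_{\rm st}+\tau+\sum_{\alpha\prec\beta}c_{\alpha\beta}\,E_\beta\wedge E_{-\alpha},\qquad \tau\in\mathfrak t\wedge\mathfrak t .\tag{4}$$
Here $\prec$ is a strict partial order that only relates positive roots of equal height. Conversely, every $\mu r_{\rm st}+\tau$ solves this equation.

**The quantum orthogonal algebra** is described in [13]. Put $g_{AB}=q^{\rho_A}\delta_{AB'}$, let $\theta$ denote an indicator function, and define
$$\mathcal R^{AB}_{CD}=q^{\delta_{AB}-\delta_{AB'}}\delta_{AD}\delta_{BC}+(q-q^{-1})\,\theta(A>D)\,(\delta_{AC}\delta_{BD}-g_{AB}g_{CD}).\tag{5}$$
This is the $R$-matrix of [13] with its lower indices exchanged.

The Hopf $*$-algebra $U_h(\mathfrak{so}(n,2))$ is a topologically free deformation of the enveloping algebra. We take real generators to be Hermitian, so that commutators at $h=0$ are $i$ times the brackets (1). There are an upper triangular matrix $L^+$ and a lower triangular matrix $L^-$, with entries in this algebra and mutually inverse diagonals, such that
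$$\mathcal RL_1^\pm L_2^\pm=L_1^\pm L_2^\pm\mathcal R,\qquad \mathcal RL_1^+L_2^-=L_1^-L_2^+\mathcal R,\qquad L^\pm g\,(L^\pm)^t=g,\tag{6}$$
$$\Delta L^{\pm A}_{B}=\sum_CL^{\pm A}_{C}\otimes L^{\pm C}_{B},\qquad (L^{+A}_{B})^*=\sigma_A\sigma_B\,q^{\rho_B-\rho_A}L^{-A'}_{B'},\tag{7}$$
$$L^{\pm A}_{B}=\delta_{AB}+ih\,(\operatorname{sgn}(B-A)\pm1)\,M_{BA'}+O(h^2).\tag{8}$$
The antipode sends $L^\pm$ to $(L^\pm)^{-1}=g(L^\pm)^tg$. The entry $L^{\pm A}_B$ has the weight of $M_{BA'}$, and $L^{+0}_0=L^{-0'}_{0'}=e^{-zP_0}$. The element $\operatorname{tr}\big(q^{2\rho}L^+(L^-)^{-1}\big)$ is central.

The middle blocks $\ell^\pm=(L^{\pm a}_b)$ and $R=(\mathcal R^{ab}_{cd})$ are the corresponding matrices for the Hopf subalgebra $U_h(\mathfrak{so}(n))$. The spectral decomposition of $R$ is
$$R=q\,\Pi_+-q^{-1}\Pi_-+q^{1-n}\Pi_0,\qquad (\Pi_0)^{ab}_{cd}=\frac{g_{ab}\,g_{cd}}{\sum_eq^{2\rho_e}} .\tag{9}$$
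The three projectors are regular at $h=0$. There they select the traceless symmetric, antisymmetric and trace parts of a tensor.

### 2.3 The κ-deformation of Lorentzian kinematical groups

The κ-Poincaré bialgebra is defined by $r_0=z\sum_jK_j\wedge P_j$. For $\Lambda<0$ consider
$$r_\Lambda=z\sum_jK_j\wedge P_j+z\eta\sum_{k}\sum_{j>2k}J_{2k-1,j}\wedge J_{2k,j}.\tag{10}$$
For $n=3$ this is the $r$-matrix of [4–7], and for $n=4$ it appears in [10].

By (2), $r_\Lambda=-ih\,r_{\rm st}$ in the reference basis, so it defines a real Lie bialgebra. From (1) we have
$$[Z_j^\pm,K_k]=-(\delta_{jk}P_0\pm i\eta J_{jk}),\qquad [Z^\pm_j,P_k]=\pm i\eta\,(\delta_{jk}P_0\pm i\eta J_{jk}).$$
Using these for the first sum in (10), and (3) for the second, gives
$$\delta(P_0)=0,\qquad \delta(Z^\pm_a)=z\,Z_a^\pm\wedge P_0+ih\sum_b(\operatorname{sgn}(a-b)\pm1)\,Z_b^\pm\wedge M_{ab'} .\tag{11}$$

## 3 The κ-$G_\Lambda$ quantum group in (n+1) dimensions

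### 3.1 Coboundary Lie bialgebra structures

A deformation with Hermitian generators and a $*$-preserving coproduct has a real cocommutator. We therefore classify the real structures with the required flat limit.

**Theorem 1.** *Let $\Lambda_m\to0$ be non-zero. Let $\delta_m$ be real Lie bialgebra structures on $\mathfrak g_{\Lambda_m}$ whose structure constants converge to those of $\partial r_0$. Then, for all large $m$:*

1. *$\Lambda_m<0$.*
2. *An automorphism of $\mathfrak g_{\Lambda_m}$ carries $\delta_m$ to $\partial(r_{\Lambda_m}+\tau_m)$. Here $r_{\Lambda_m}$ is (10) with a parameter $z_m\to z$, and $\tau_m$ is a real bivector in the commuting generators $P_0,J_{12},J_{34},\dots$*

*Proof. Step 1: the $r$-matrices converge.* By Whitehead's lemma, $\delta_m=\partial r_m$ with $r_m$ real and skew.

Split $\mathfrak g_0=\mathfrak p\oplus\mathfrak h$ into translations and Lorentz generators. The algebra $\mathfrak h\cong\wedge^2\mathfrak p$ is semisimple, and for $n\ge3$ it contains no copy of the module $\mathfrak p$. Hence $\wedge^2\mathfrak g_0$ has no Lorentz invariants, and $\partial$ is injective at $\Lambda=0$. By continuity, $\partial$ is uniformly bounded below for small $\Lambda$, so $r_m\to r_0$.

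The trivector $[[r_m,r_m]]$ is real and invariant, so it equals $c_m\Lambda_m\Omega$ with $c_m$ real. The family (10) also tends to $r_0$, and it satisfies $[[r_\Lambda,r_\Lambda]]=z^2\Lambda\Omega$. Therefore $c_m\to z^2$. Put $z_m=\sqrt{c_m}$. Then $r_m$ has the form (4) with
$$\mu^2=z_m^2\Lambda_m .$$

*Step 2: the sign of $\Lambda$.* Let $H_m$ be the image of $r_m$ under $X\wedge Y\mapsto[X,Y]$. It is real, and $H_m\to nzP_0$.

Only the first term of (4) contributes to $H_m$. Indeed, $\mathfrak t$ is abelian, and $\beta-\alpha$ is non-zero of height zero, so it is not a root. Since $[M_{AB},M_{A'B'}]=M_{AA'}+M_{BB'}$, we get
$$H_m=2\mu\sum_{A<A'}\rho_AM_{AA'},\qquad H_me_A=-2\mu\rho_A\,e_A .\tag{12}$$

Suppose $\Lambda_m>0$, and choose $\mu>0$. Because $n\ge3$, the real operator $H_m$ has two distinct positive eigenvalues, $n\mu$ and $(n-2)\mu$. As $H_m$ is skew, their real eigenvectors span a totally null plane. No such plane exists in signature $(n+1,1)$. This proves the first claim.

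*Step 3: the real structure.* Now $W$ has signature $(n,2)$, and we choose $\mu=-iz_m\eta$. The non-zero eigenvalues in (12) are simple and imaginary. Thus $\bar e_A\propto e_{A'}$ whenever $\rho_A\ne0$, and the real plane in the span of $e_A,e_{A'}$ is definite.

It follows that $\ker H_m$ has an even number of negative directions. It is therefore a positive line or a definite plane, and $\bar e_A\propto e_{A'}$ holds for all $A$.

Conjugation thus sends each root to its negative. It maps the term of (4) labelled by $(\alpha,\beta)$ to a term labelled by $(\beta,\alpha)$. Since $r_m$ is real and $\prec$ is strict, every $c_{\alpha\beta}$ vanishes. The two remaining terms of (4) are separately real.

*Step 4: the plane of $e_0,e_{0'}$ is negative definite.* Put $T_A=-i\eta M_{AA'}$. These elements are real, and $T_{A'}=-T_A$. For $E_\alpha=M_{AB}$,
$$\delta_m(E_{\pm\alpha})=E_{\pm\alpha}\wedge\big(z_m(T_A+T_B)\pm i\tau_\alpha\big)+\cdots,$$
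where $\tau_\alpha\in\mathfrak t$ is real and comes from $\tau$. The Borel subalgebras are sub-bialgebras, so the omitted terms are multiples of $E_{\pm\beta}\wedge E_{\pm\gamma}$ with $\beta,\gamma$ positive and $\beta+\gamma=\alpha$. Also $\delta_m(\mathfrak t)=0$.

Fix a real covector $\xi$ in the kinematical basis. The operator $(\mathrm{id}\otimes\xi)\delta_m$ is triangular with respect to the absolute height of roots. The numbers $z_m\,\xi(T_0+T_b)$, for $b=1,\dots,n$, are therefore real parts of its eigenvalues.

The limit cocommutator vanishes on $P_0$ and $J_{jk}$, and sends
$$P_j\mapsto zP_j\wedge P_0,\qquad K_j\mapsto zK_j\wedge P_0+z\sum_kP_k\wedge J_{jk}.$$
So the limit operator has only the eigenvalues $0$ and $z\xi(P_0)$. Let $\xi$ run over the dual kinematical basis. By continuity of eigenvalues, every subsequence has a further subsequence on which
$$T_0+T_b\to d_bP_0,\qquad d_b\in\{0,1\}.$$
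On it $T_0\to dP_0$, where $d=\frac12(d_b+d_{b'})$ for every $b$.

Suppose the plane of $e_0,e_{0'}$ were positive along such a subsequence. It contains $T_0o$, which tends to $d\varepsilon_0$ inside the fixed Minkowski space spanned by the $\varepsilon_\mu$. This forces $d=0$, and hence all $d_b=0$. Then all $T_A\to0$, and (12) gives $H_m\to0$. This contradicts $H_m\to nzP_0$.

For large $m$ this plane is therefore negative, and its orthogonal complement is positive. After rescaling the null basis, $\bar e_A=\sigma_Ae_{A'}$. The linear map to the reference basis is then a real isometry, and it carries $r_m$ to $r_{\Lambda_m}+\tau_m$. ∎

The second positive eigenvalue in Step 2 is absent for $n\le2$. This is why the real de Sitter deformations of [4] exist in (1+1) and (2+1) dimensions and stop there. From now on $\Lambda<0$, and we treat the untwisted structure (10).

### 3.2 Hopf algebra structure on $\mathcal U_z(\mathfrak g_\Lambda)$

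We write $PK$ for the array $P_aK_b$, and similarly for other pairs of vectors. Matrices act on arrays from the right, and repeated indices $a,b,\dots$ are summed. Define
$$\mathcal J_{ab}=\frac{g_{cd}\,\ell^{+c}_a\ell^{-d}_b-g_{ab}}{2ih},\qquad Y=PP+\eta^2KK,\qquad \Phi=\frac{\ell^++\ell^-}2,\qquad \Psi=\frac{\ell^+-\ell^-}{2i\eta}.$$
By (8), $\mathcal J_{ab}=M_{ab}+O(h)$, so $\mathcal J$ is a deformed angular momentum tensor. Also $\Psi^b_a=z\,(M_{ab'}+O(h))$.

**Theorem 2.** *The bialgebra (10) is quantized by the $z$-adically complete algebra $\mathcal U_z(\mathfrak g_\Lambda)$ generated by $U_h(\mathfrak{so}(n))$, $P_0$, $P_a$ and $K_a$, with the defining relations*
$$[P_0,P_a]=i\eta^2K_a,\qquad [K_a,P_0]=iP_a,\qquad [P_0,U_h(\mathfrak{so}(n))]=0,\tag{13}$$
$$\ell^{+c}_aV_b=V_d\,\ell^{+c}_eR^{de}_{ab},\qquad V_a\ell^{-c}_b=\ell^{-c}_dV_e\,R^{de}_{ab}\qquad(V=P,K),\tag{14}$$
$$(KK)\Pi_-=-\frac{iq\sinh h}{2h}\,\mathcal J\Pi_-,\qquad (PP)\Pi_-=\eta^2(KK)\Pi_-,\qquad (PK+KP)\Pi_-=0,\tag{15}$$
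$$(KP-PK)\Pi_+=-\frac{\tanh h}{h}\,(izY+\eta\mathcal J)\Pi_+,\tag{16}$$
$$(KP-PK)\Pi_0=iz\,\frac{\tanh\nu h}{h}\,Y\Pi_0+\frac{q^{n/2}\sinh h}{h\cosh\nu h}\left(i\,\frac{1-e^{-2zP_0}}{2z}\,g-\eta\,\mathcal J\Pi_0\right).\tag{17}$$
*In (14) the difference of the two sides is understood to be divided by $h$. The generator $P_0$ is primitive and Hermitian, $V_a^*=q^{\rho_a}V_{a'}$ (no sum), and*
$$\begin{aligned}\Delta P_a&=P_b\otimes\Phi^b_a-\eta^2K_b\otimes\Psi^b_a+e^{-zP_0}\otimes P_a,\\ \Delta K_a&=K_b\otimes\Phi^b_a+P_b\otimes\Psi^b_a+e^{-zP_0}\otimes K_a .\end{aligned}\tag{18}$$

*Proof.* Define $Z_a^\pm=P_a\pm i\eta K_a$ inside $U_h(\mathfrak{so}(n,2))$ by
$$L^{+0}_a=\sqrt2\,z\,q^{-n/2}Z_a^+,\qquad L^{-0'}_a=-\sqrt2\,z\,Z_a^- .\tag{19}$$
By (2) and (8), these elements reduce to the classical generators modulo $z$. Their weights give (13). Equation (7) gives the involution and
$$\Delta Z_a^\pm=Z_b^\pm\otimes\ell^{\pm b}_a+e^{-zP_0}\otimes Z_a^\pm,$$
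which is (18). The first-order skew part of this coproduct is (11). Since the $Z^\pm_a$ generate the Lie algebra, the classical limit is $\partial r_\Lambda$.

The Appendix extracts from (6) the relations (14), together with
$$(Z^\pm Z^\pm)\Pi_-=0,\tag{20}$$
$$Y(R-q^{-1})-i\eta\,(KP-PK)(R+q^{-1})=\frac{\sinh h}{z^2}\Big[(1-e^{-2zP_0})\,g+2ih\mathcal J\Big].\tag{21}$$
The sum and difference of the two equations (20) are the last two relations in (15). They imply $Y\Pi_-=2\eta^2(KK)\Pi_-$. Multiplying (21) by $\Pi_-$, $\Pi_+$ and $\Pi_0$ and using (9) now gives, respectively, the first relation in (15), then (16), then (17).

It remains to show that no relation is missing. Let $\mathcal A$ be the complete algebra defined by (13)–(17). We have just constructed a map $\mathcal A\to U_h(\mathfrak{so}(n,2))$. Modulo $z$, the relations express each commutator of kinematical generators as a linear combination of generators. These expressions hold in the target, so they are the brackets (1). The map is therefore an isomorphism modulo $z$. Both algebras are complete and the target is torsion-free, so it is an isomorphism. ∎

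The quantum Casimir is also explicit. The last equation in (6), with the weights of the entries, determines the rest of $L^+$:
$$L^{+a}_{0'}=-\sqrt2\,z\,g_{bc}\,\ell^{+a}_bZ^+_c\,e^{zP_0},\qquad L^{+0}_{0'}=-\frac{z^2q^{-n-1}}{\cosh\nu h}\,e^{zP_0}g_{ab}Z^+_aZ^+_b,\qquad L^{+0'}_{0'}=e^{zP_0}.$$
By (7), the central element of Section 2.2 becomes, after normalization,
$$\widehat{\mathcal C}=\frac1{4z^2}\sum_Aq^{2\rho_A}\Big(\sum_B\sigma_A\sigma_B\,L^{+A}_B(L^{+A}_B)^*-1\Big).\tag{22}$$

### 3.3 Non-commutative spacetime

We parametrize spacetime by the static coordinates
$$s=\sqrt{1+\eta^2\mathbf x^2}\,\Big(\cos\eta t\;o+\frac{\sin\eta t}{\eta}\,\varepsilon_0\Big)+\sum_jx^j\varepsilon_j ,$$
and put $s_A=\langle e_A,s\rangle$ and $x_a=s_a$.

Each term of (10) contains a Lorentz generator, so $r_\Lambda(o\otimes o)=0$. The Sklyanin bracket therefore reduces to $\{s_A,s_B\}=-\langle r_\Lambda(e_A\otimes e_B),s\otimes s\rangle$. By (3), this reads
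$$\{s_A,s_B\}=ih\,s_As_B\quad(A<B\ne A'),\qquad \{s_A,s_{A'}\}=-ih\!\!\sum_{A<D<A'}\!\!s_Ds_{D'}\quad(A<A').$$
Since $s_{0'}/s_0=e^{2i\eta t}$, we obtain the exact brackets
$$\begin{gathered}\{x^j,t\}=z\,x^j,\qquad \{x^{2k-1},x^{2k}\}=-h\sum_{j>2k}(x^j)^2,\\ \{x^{2k-1},x^j\}=h\,x^{2k}x^j,\qquad \{x^{2k},x^j\}=-h\,x^{2k-1}x^j\qquad(j>2k).\end{gathered}\tag{23}$$
For $n=3$, (23) has the form found in [7] as a first-order approximation in geodesic parallel coordinates. In static coordinates it receives no corrections.

The quantum Euclidean space of [13] has generators $\hat s_A$, with $\hat s_A^*=\sigma_Aq^{-\rho_A}\hat s_{A'}$ and
$$\begin{gathered}\hat s_A\hat s_B=q\,\hat s_B\hat s_A\qquad(A<B\ne A'),\\ [\hat s_{A'},\hat s_A]=\frac{\sinh h}{\cosh((\rho_A-1)h)}\sum_{A<D<A'}q^{-\rho_D}\hat s_D\hat s_{D'}\qquad(A<A').\end{gathered}\tag{24}$$
It is a module $*$-algebra for the quantum group, and a domain with a basis of ordered monomials. The element $\sum_Aq^{-\rho_A}\hat s_A\hat s_{A'}$ is central and invariant. Setting this element equal to $\cosh(nh/2)/\Lambda$ defines the covariant quantum hyperboloid.

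**Theorem 3.** *Let $\hat x_a=\hat s_a$ obey the relations (24) with spatial indices only, and let $\hat t=\hat t^*$ satisfy*
$$[\hat t,\hat x_a]=iz\,\hat x_a .\tag{25}$$
*This algebra has a basis of ordered monomials. It quantizes (23), with $[\,\cdot,\cdot\,]=-i\{\cdot,\cdot\}+O(z^2)$. Put $\hat{\mathbf x}^2=\sum_aq^{-\rho_a}\hat x_a\hat x_{a'}/\cosh\nu h$. Then*
$$\hat s_0=\frac{iq^{-n/4}}{\sqrt2\,\eta}\sqrt{1+q\eta^2\hat{\mathbf x}^2}\;e^{-i\eta\hat t},\qquad \hat s_{0'}=\frac{iq^{n/4}}{\sqrt2\,\eta}\,e^{i\eta\hat t}\sqrt{1+q\eta^2\hat{\mathbf x}^2}\tag{26}$$
*is a faithful $*$-realization of the quantum hyperboloid.*

*Proof.* The spatial relations define an $n$-dimensional quantum Euclidean space, in which $\hat{\mathbf x}^2$ is central. They are homogeneous, so (25) is an Ore extension by a multiple of the Euler derivation. This gives the basis. Expanding in $z$ gives (23).

To define (26), extend the spatial algebra by smooth functions of $\hat{\mathbf x}^2\ge0$. Then adjoin the unitary $U=e^{-i\eta\hat t}$, which by (25) acts as $U\hat x_aU^{-1}=q\hat x_a$. This gives the first line of (24) and the involution. Furthermore,
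$$-2\eta^2\hat s_0\hat s_{0'}=1+q\eta^2\hat{\mathbf x}^2,\qquad -2\eta^2\hat s_{0'}\hat s_0=1+q^{-1}\eta^2\hat{\mathbf x}^2 .$$
These two identities are equivalent to
$$[\hat s_{0'},\hat s_0]=\sinh h\;\hat{\mathbf x}^2,\qquad q^{-n/2}\hat s_0\hat s_{0'}+q^{n/2}\hat s_{0'}\hat s_0+\cosh\nu h\;\hat{\mathbf x}^2=\frac{\cosh(nh/2)}{\Lambda},$$
which are the remaining relation and the constraint.

The same identities show that every element of the hyperboloid is a sum of terms $f\hat s_0^{\,k}$ and $f\hat s_{0'}^{\,k}$, with $f$ spatial. Under (26) these become $f$ times an invertible function times $U^{\pm k}$. The spatial algebra is torsion-free over $\mathbb C[\hat{\mathbf x}^2]$, so it embeds in its extension. Hence the realization is faithful. ∎

### 3.4 Poincaré–Minkowski limit: contraction Λ → 0

Every coefficient in (13)–(18) is a power series in $z$ with coefficients polynomial in $\eta$. We may therefore set $\eta=0$ without any rescaling.

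Then $R$ is the flip, $\mathcal J=J$, and the rotations are undeformed. Relations (13)–(15) say that the momenta commute, that the Lorentz algebra is classical, and that $[K_j,P_k]$ is symmetric. Adding (16) and (17), and using $(1+\nu)/n=\frac12$, gives
$$[K_j,P_k]=i\delta_{jk}\Big(\frac{1-e^{-2zP_0}}{2z}+\frac z2\mathbf P^2\Big)-izP_jP_k .$$
The coproduct becomes
$$\Delta P_j=P_j\otimes1+e^{-zP_0}\otimes P_j,\qquad \Delta K_j=K_j\otimes1+e^{-zP_0}\otimes K_j+z\sum_kP_k\otimes J_{jk}.$$
This is κ-Poincaré in the bicrossproduct basis [2]. The Casimir (22) becomes $\mathcal C_0(1+z^2\mathcal C_0/4)$, where
$$\mathcal C_0=\frac2{z^2}(\cosh zP_0-1)-e^{zP_0}\mathbf P^2 .$$
The algebra of Theorem 3 becomes κ-Minkowski spacetime.

## 4 Curved momentum spaces in (n+1) dimensions

### 4.1 Dual Poisson–Lie group

For $\xi\in\mathfrak g_\Lambda^*$, define a matrix in the reference basis by
$$X(\xi)^A_B=ih\,(\operatorname{sgn}(B-A)+1)\,\xi(M_{BA'}).$$
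By (7) and (8), $X$ is a Lie algebra homomorphism. Its values are the upper triangular elements of $\mathfrak{so}(W_{\mathbb C})$ with real diagonal.

Subtracting from $X(\xi)$ its conjugate with respect to $W$ leaves the matrix $2ih\,\xi(M_{BA'})$. Hence $\operatorname{Im}\operatorname{tr}(X(\xi)N)=-2h\,\xi(N)$ for all $N\in\mathfrak g_\Lambda$. Both $\mathfrak g_\Lambda$ and the image of $X$ are isotropic for this form. They therefore form a Manin triple with double $\mathfrak{so}(W_{\mathbb C})$.

So $G^*$ is the upper triangular subgroup of $SO(W_{\mathbb C})$ with positive diagonal. Let $G^*_{\rm rot}\subset SO(n,\mathbb C)$ be the analogous group for the rotations. In the basis $e_0,\varepsilon_j,e_{0'}$, an element of $G^*$ is
$$L=\begin{pmatrix}e^{-zp_0}&\sqrt2\,z\,\zeta&-z^2e^{zp_0}\,\zeta\cdot\zeta\\0&\ell&-\sqrt2\,z\,e^{zp_0}\ell\zeta^t\\0&0&e^{zp_0}\end{pmatrix},\qquad \zeta=\mathbf p+i\eta\boldsymbol\chi,\quad \ell\in G^*_{\rm rot}.\tag{27}$$
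The dot product is complex bilinear, and $\boldsymbol\chi$ are the momenta associated with boosts. In terms of $y=\ell\zeta^t$, the group law is
$$(p_0,y,\ell)\,(\tilde p_0,\tilde y,\tilde\ell)=(p_0+\tilde p_0,\;y+e^{-zp_0}\ell\tilde y,\;\ell\tilde\ell).\tag{28}$$

### 4.2 Momentum space as an orbit and deformed dispersion relation

Following [4, 6], we take momentum space to be $G^*/G^*_{\rm rot}$. Its coordinates are $(p_0,y)\in\mathbb R\times\mathbb C^n$, and $\operatorname{Re}(y\cdot y)=\mathbf p^2+\Lambda\boldsymbol\chi^2$.

**Theorem 4.** *The functions*
$$S_+=e^{zp_0},\qquad \mathbf S=z\,e^{zp_0}y,\qquad S_-=e^{-zp_0}-z^2e^{zp_0}\operatorname{Re}(y\cdot y)$$
*identify momentum space with an orbit of a linear action of $G^*$ on $\mathbb R^{n+1,n+1}$, namely the half quadric*
$$S_+S_-+\operatorname{Re}(\mathbf S\cdot\mathbf S)=1,\qquad S_+>0 .$$
*Every $G^*$-invariant metric on it is isometric to a constant multiple of the induced one. In particular, none is Lorentzian.*

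*Proof.* The map is a bijection onto the half quadric, because $S_+$ and $\mathbf S$ determine both $(p_0,y)$ and $S_-$. By (28), the element $(p_0,y,\ell)$ acts linearly:
$$\begin{gathered}S_+\mapsto e^{zp_0}S_+,\qquad \mathbf S\mapsto\ell\mathbf S+ze^{zp_0}S_+\,y,\\ S_-\mapsto e^{-zp_0}S_--2z\operatorname{Re}(y\cdot\ell\mathbf S)-z^2e^{zp_0}\operatorname{Re}(y\cdot y)\,S_+ .\end{gathered}$$
The induced metric is $z^2\big(-dp_0^2+e^{2zp_0}\operatorname{Re}(dy\cdot dy)\big)$.

An invariant metric is determined by a $G^*_{\rm rot}$-invariant quadratic form at the origin. Write this form as
$$\alpha p_0^2+p_0\operatorname{Re}\varphi(y)+\operatorname{Re}b(y,y)+F(y,y),$$
with $\varphi$ complex linear, $b$ complex bilinear and $F$ Hermitian. Each term is separately invariant.

The Lie algebra of $G^*_{\rm rot}$ spans a complex Borel subalgebra. So $\varphi$ and $b$ are $SO(n,\mathbb C)$-invariant, which gives $\varphi=0$ and $b=\beta\,y\cdot y$.

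For $N$ in the nilradical, invariance under both $N$ and $iN$ gives $F(Ny,\cdot)=0$. Thus $F$ depends only on the $e_n$ component of $y$. Diagonal matrices rescale that component, so $F=0$.

Non-degeneracy requires $\alpha\beta\ne0$. A complex rescaling of $y$ then gives a multiple of the induced metric. ∎

For $n=3$ this quadric is the $SO(4,4)$ quadric of [6].

For the dispersion relation, let $\gamma_j$ be Hermitian Dirac matrices in $n$ Euclidean dimensions, and put $\gamma(v)=\sum_jv_j\gamma_j$. The group $G^*_{\rm rot}$ is simply connected, so it has a unique spinor lift $\hat\ell$, which satisfies $\hat\ell\gamma(v)\hat\ell^{-1}=\gamma(\ell v)$. Write $\|N\|^2=\operatorname{tr}(N^\dagger N)/\operatorname{tr}1$.

**Theorem 5.** *The function*
$$\mathcal C_z=\frac2{z^2}\Big(\cosh(zp_0)\,\|\hat\ell\|^2-1\Big)-e^{zp_0}\big\|\hat\ell\,\gamma(\mathbf p+i\eta\boldsymbol\chi)\big\|^2\tag{29}$$
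*is a Casimir of the Poisson–Lie group $G^*$.*

*Proof.* The symplectic leaves of $G^*$ are its dressing orbits, and these lie in double cosets of $G$ in the double [16]. It therefore suffices to show that (29) is the restriction of a function on $\mathrm{Spin}(W_{\mathbb C})$ that is bi-invariant under the identity component of $\mathrm{Spin}(n,2)$.

For $v\in\mathbb C^n$, represent the Clifford algebra of $W_{\mathbb C}$ by
$$\Gamma(v)=\begin{pmatrix}\gamma(v)&0\\0&-\gamma(v)\end{pmatrix},\qquad \Gamma(e_0)=\begin{pmatrix}0&\sqrt2\\0&0\end{pmatrix},\qquad \Gamma(e_{0'})=\begin{pmatrix}0&0\\\sqrt2&0\end{pmatrix}.$$
With $I=\operatorname{diag}(1,-1)$ we have $I\,\Gamma(w)^\dagger I=\Gamma(\bar w)$. The connected real spin group thus preserves the Hermitian form $I$, and $\operatorname{tr}(I\hat L^\dagger I\hat L)$ is bi-invariant.

Conjugating $\Gamma(w)$ shows that the lift of (27) is
$$\hat L=\begin{pmatrix}e^{-zp_0/2}\hat\ell&0\\0&e^{zp_0/2}\hat\ell\end{pmatrix}\begin{pmatrix}1&-ze^{zp_0}\gamma(\zeta)\\0&1\end{pmatrix}.$$
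On this element the trace is proportional to $2\cosh(zp_0)\|\hat\ell\|^2-z^2e^{zp_0}\|\hat\ell\gamma(\zeta)\|^2$, which equals $2+z^2\mathcal C_z$. ∎

Formula (29) reproduces the known cases. For $n=3$, take the $\gamma_j$ to be the Pauli matrices. Then
$$\hat\ell=e^{-hJ_3/2}\begin{pmatrix}e^{hJ_3}&0\\h(J_1+iJ_2)&1\end{pmatrix},\qquad \gamma(\zeta)\gamma(\bar\zeta)=\mathbf p^2+\eta^2\boldsymbol\chi^2-2\eta\,\gamma(\boldsymbol\chi\times\mathbf p).$$
Substitution gives the second-order Casimir of [5]. Setting $J_1=J_2=p_3=\chi_3=0$ gives the (2+1)-dimensional Casimir of [4].

### 4.3 Poincaré–Minkowski Λ → 0 limit in momentum space

Write $\ell=\exp X(\vartheta)$ with $\vartheta\in\mathfrak{so}(n)^*$ fixed. As $\eta\to0$ we have $\ell\to1$, $\hat\ell\to1$ and $y\to\mathbf p$. The quadric reduces to its section $\operatorname{Im}\mathbf S=0$. This is half of $(n+1)$-dimensional de Sitter space, as in [3]. The function (29) tends to $\mathcal C_0$.

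## 5 Concluding remarks

A real κ-deformation with a smooth flat limit exists for $\Lambda<0$ in every dimension, and for $\Lambda>0$ only in the two dimensions studied in [4]. The (3+1) de Sitter formulas of [5–7], in which $\eta$ is imaginary, describe a complex Lie bialgebra. Theorem 1 shows that no other choice of $r$-matrix avoids this, even if the energy is allowed a non-primitive coproduct. A de Sitter model in four or more dimensions must give up the standard reality condition, the timelike κ-Poincaré limit, or the Lie bialgebra framework.

We have not written out the twisted quantum algebras, and we have not considered spacelike or lightlike κ-deformations. Covariance in Theorem 3 concerns the algebra generated by the ambient coordinates. Extending the action to $\hat t$ itself, which corresponds to passing to the universal cover, remains to be done.

## Appendix: Components of the matrix relations

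Put $u_a^+=L^{+0}_a$ and $u^-_a=L^{-0'}_a$. We take components of (6) with spatial lower indices $(a,b)$. By (5), the only non-zero entries of $\mathcal R$ in such a column are $R^{cd}_{ab}$ and
$$\mathcal R^{0'0}_{ab}=-\omega\,g_{ab},\qquad \omega=2q^{-n/2}\sinh h .$$

Take the upper indices $(0,c)$ in the $++$ relation and $(0',c)$ in the mixed relation. Then take $(c,0)$ in the mixed relation and $(c,0')$ in the $--$ relation. Triangularity removes the extra terms and leaves
$$\ell^{+c}_au^\pm_b=u^\pm_d\,\ell^{+c}_eR^{de}_{ab},\qquad u^\pm_a\ell^{-c}_b=\ell^{-c}_du^\pm_e\,R^{de}_{ab}.$$
Both signs obey the same linear relations, so $P$ and $K$ obey them too. This is (14).

The upper indices $(0,0)$ in the $++$ relation give
$$q\,u^+u^+=(u^+u^+)R-\omega\,g\,L^{+0}_{0'}e^{-zP_0}.$$
The indices $(0',0')$ in the $--$ relation give the same equation for $u^-$, with another multiple of $g$. Since $g\Pi_-=0$, multiplication by $\Pi_-$ yields (20).

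Finally, the upper indices $(0',0)$ in the mixed relation give
$$q^{-1}u^+u^--\omega\,(g+2ih\mathcal J)=(u^-u^+)R-\omega\,g\,e^{-2zP_0}.$$
By (19), $u^\pm u^\mp=-2z^2q^{-n/2}\big(Y\pm i\eta(KP-PK)\big)$. Substituting this gives (21).

## References

1. J. Lukierski, H. Ruegg, A. Nowicki, V. N. Tolstoy, Phys. Lett. B 264 (1991) 331.
2. S. Majid, H. Ruegg, Phys. Lett. B 334 (1994) 348.
3. J. Kowalski-Glikman, *Living in curved momentum space*, Int. J. Mod. Phys. A 28 (2013) 1330014.
4. I. Gutierrez-Sagredo, A. Ballesteros, G. Gubitosi, F. J. Herranz, *Quantum groups, non-commutative Lorentzian spacetimes and curved momentum spaces*, arXiv:1907.07979.
5. A. Ballesteros, F. J. Herranz, F. Musso, P. Naranjo, *The κ-(A)dS quantum algebra in (3+1) dimensions*, arXiv:1612.03169.
6. A. Ballesteros, G. Gubitosi, I. Gutierrez-Sagredo, F. J. Herranz, *Curved momentum spaces from quantum (Anti-)de Sitter groups in (3+1) dimensions*, arXiv:1711.05050.
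7. A. Ballesteros, I. Gutierrez-Sagredo, F. J. Herranz, *The κ-(A)dS noncommutative spacetime*, arXiv:1905.12358.
8. A. A. Belavin, V. G. Drinfeld, Funct. Anal. Appl. 16 (1982) 159; V. Chari, A. Pressley, *A Guide to Quantum Groups*, Cambridge University Press (1994), Ch. 3.
9. M. Cahen, S. Gutt, J. Rawnsley, Contemp. Math. 179 (1994) 1; N. Andruskiewitsch, P. Jancsa, *On simple real Lie bialgebras*, arXiv:math/0210261.
10. B. Hoare, S. J. van Tongeren, *Non-split and split deformations of AdS₅*, arXiv:1605.03552.
11. J. Lukierski, *Kappa-deformations: historical developments and recent results*, arXiv:1611.10213.
12. F. Mercati, M. Sergola, *Physical constraints on quantum deformations of spacetime symmetries*, arXiv:1802.09483.
13. N. Yu. Reshetikhin, L. A. Takhtadzhyan, L. D. Faddeev, Leningrad Math. J. 1 (1990) 193; A. Klimyk, K. Schmüdgen, *Quantum Groups and Their Representations*, Springer (1997), Chs. 8–9.
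14. S. Majid, Math. Proc. Cambridge Philos. Soc. 125 (1999) 151.
15. P. Zaugg, *The quantum Poincaré group from quantum group contraction*, arXiv:hep-th/9409100.
16. M. A. Semenov-Tian-Shansky, Publ. RIMS 21 (1985) 1237; J.-H. Lu, A. Weinstein, J. Differential Geom. 31 (1990) 501.
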